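\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,tikz,hyperref}
\title{Colouring plane graphs with short monochromatic facial paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{mydef}[thm]{Definition}

\begin{document}

\maketitle

\begin{abstract}
With fewer than four colours, long monochromatic paths cannot be avoided in planar graphs. Czap, Jendro\v{l} and Valiska conjectured that two colours nevertheless suffice to avoid monochromatic paths on four vertices that run along the boundary of a face. The best known result avoids such paths on five vertices. We prove the conjecture, and we also prove that three colours suffice to avoid such paths on three vertices. Both results are best possible. The first is derived from a sharp discrepancy theorem: the vertices of every planar hypergraph can be 2-coloured so that on each hyperedge the sizes of the two colour classes differ by at most two.
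\end{abstract}

\section{Introduction}

By the Four Colour Theorem \cite{AH}, four colours are enough to avoid monochromatic edges in a plane graph. Three colours achieve much less: Chartrand, Geller and Hedetniemi \cite{CGH} showed that for every $t$ there is a planar graph in which every 3-colouring has a monochromatic path on $t$ vertices. The situation changes if one only looks along the faces. For example, two colours suffice to avoid monochromatic faces in a simple plane graph with minimum degree at least two \cite{Pen}, and many more results of this kind are collected in the survey \cite{CJ}. A {\em facial path} is a path traced by consecutive edges of a boundary walk of a face. This paper concerns the following conjecture.

\begin{conj}[Czap, Jendro\v{l} and Valiska \cite{CJV}]\label{conj}
Every connected plane graph has a 2-colouring with no monochromatic facial path on four vertices.
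\end{conj}

The conjecture was posed in terms of {\em facial $(P_k,P_\ell)$-WORM colourings}. These are vertex colourings in which no facial path on $k$ vertices has $k$ different colours and no facial path on $\ell$ vertices is monochromatic, and Conjecture~\ref{conj} asks for a facial $(P_3,P_4)$-WORM colouring with two colours. Some plane graphs have no facial $(P_3,P_3)$-WORM colouring \cite{CJV}, so four cannot be replaced with three. \v{S}torgel \cite{Sto} found such graphs with maximum degree four and recorded the conjecture as open. Czap, Fabrici and Jendro\v{l} \cite{CFJ} proved that every plane graph has a 2-colouring in which monochromatic facial paths have at most four vertices, and a 3-colouring in which they have at most three. We lower both bounds by one.

\begin{thm}\label{two}
Every plane graph has a 2-colouring in which every monochromatic facial path has at most three vertices.
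\end{thm}

\begin{thm}\label{three}
Every plane graph has a 3-colouring in which every monochromatic facial path has at most two vertices.
\end{thm}

Theorem~\ref{two} proves Conjecture~\ref{conj}, and $K_4$ shows that Theorem~\ref{three} is best possible too. Together with the Four Colour Theorem, which our proofs do not use, they show that for $k=2,3,4$ the optimal bound with $k$ colours is $5-k$ vertices.

The difficulty in Theorem~\ref{two} lies in the faces of length five, which must receive two vertices of one colour and three of the other. We show that faces of all lengths can be balanced at once. A hypergraph is {\em planar} if its vertex--hyperedge incidence graph is planar. In particular, the vertex sets of the faces of a plane graph form a planar hypergraph. For a map $\sigma$ from the vertices to $\{-1,+1\}$ and a hyperedge or face $f$, let $\sigma(f)$ be the sum of $\sigma$ over the vertices of $f$.

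\begin{thm}\label{bal}
Every planar hypergraph has a vertex colouring $\sigma$ with colours $-1$ and $+1$ such that $|\sigma(f)|\le 2$ for every hyperedge $f$. In particular, $|\sigma(f)|=1$ whenever $f$ has odd size.
\end{thm}

The constant two is best possible. The method of Alon et al.\ \cite{Alon} for polychromatic colourings, which ignores up to two vertices of each face and then solves an edge colouring problem, gives the constant four. That is too weak to say anything about a face of length five.

Our inductions follow a scheme of Fabrici and G\"oring \cite{FG}. Two adjacent vertices of the outer face are precoloured, as in Thomassen's proof of 5-choosability \cite{Tho}, and an inner vertex receives a distinguished colour and is deleted. In \cite{FG} the faces around the deleted vertex need no further attention. We keep these faces in a shortened form and, for Theorem~\ref{bal}, record the imbalance that each has accumulated.

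All graphs below are finite and loopless. Parallel edges are allowed, and two of them form a cycle of length two. Colourings are not required to be proper.

\section{Balanced 2-colouring}

A vertex or edge of a plane graph is {\em outer} if it is incident with the outer face, and {\em inner} otherwise. Both of our inductions run over the following class.

\begin{mydef}
A {\em patch} is a plane graph in which the boundary of every inner face is a cycle. Its {\em size} is the number of its vertices plus the number of its inner faces. A {\em root} of a patch is a set that is empty, consists of one outer vertex, or consists of the two ends of an outer edge. A {\em disc} is a patch in which the boundary of the outer face is also a cycle. A {\em chord} of a disc is an inner edge with two outer ends.
\end{mydef}

\begin{lem}\label{basic}
Let $H$ be a patch.
\begin{enumerate}
\item[(a)] Each block of $H$ is a single vertex, a single edge or a disc, and the inner faces of $H$ are precisely the inner faces of its blocks. An outer vertex or edge of $H$ is outer in every block containing it, and so is a vertex that lies in two blocks.
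\item[(b)] If $H$ is a disc and not a cycle, then at least two outer vertices have degree at least three.
\item[(c)] Let $H$ be a disc without chords, let $e$ be an outer edge at a vertex $v$ of degree at least three, and let $g$ be the inner face incident with $e$. Then the other edge of $g$ at $v$ leads to an inner vertex.
\end{enumerate}
\end{lem}
\begin{proof}
(a) If a block $B$ contains a cycle, then all faces of $B$ are bounded by cycles. Let $f$ be an inner face of $B$ and $e$ an edge of $f$. The face of $H$ that lies in $f$ and is incident with $e$ is bounded by a cycle through $e$. This cycle lies in $B$, so the face is $f$ itself. Conversely, an inner face of $H$ is a face of the block containing its boundary. Thus everything not in $B$ is drawn in the outer face of $B$, and the rest follows.

(b) Otherwise all outer edges are incident with the same inner face. That face is bounded by the outer cycle, so $H$ is this cycle.

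(c) As $v$ has degree at least three, its two outer edges are not consecutive on an inner face. So the edge in question is inner, and it is not a chord.
\end{proof}

We use two operations on a patch $H$.

\paragraph{Trimming a face.} Let $g$ be an inner face, let $P$ be a set of consecutive vertices of $g$, and let $e$ be an outer edge of $g$ with an end in $P$. If at least two vertices of $g$ are not in $P$, they form a path $Q$ on the boundary of $g$. We then draw a new edge inside $g$ between the ends of $Q$, and call the face bounded by $Q$ and the new edge the {\em remnant} of $g$. Otherwise $g$ has no remnant. In both cases we delete $e$. We call this {\em trimming $g$ at $P$ through $e$}.

The part of $g$ outside the remnant merges with the outer face. The result is therefore a patch, whose inner faces are the remnant, if any, and the inner faces of $H$ other than $g$. The new edge and all vertices of $P$ are outer. Outer vertices, and outer edges other than $e$, stay outer.

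\paragraph{Removing an outer vertex.} Let $u$ be an outer vertex. Go once around $u$, starting in the outer face. On entering an inner face, trim it at $\{u\}$ through the edge just crossed, which is outer at that moment. Finally delete $u$, which now lies on no inner face.

The result is a patch. Each inner face at $u$ of length at least three leaves a remnant, which lacks $u$ and has a new outer edge. Faces of length two at $u$ leave no remnant, and the other inner faces are unchanged. Only edges at $u$ are deleted, and all neighbours of $u$ become outer.

\medskip

Figure 1 shows the two operations applied in succession.

\begin{center}
\begin{tikzpicture}[scale=0.85,v/.style={circle,fill=black,inner sep=1.7pt}]
\node[v,label=below:$z$] (z) at (-2,0) {};
\node[v,label=below:$y$] (y) at (0,0) {};
\node[v,label=below:$x$] (x) at (2,0) {};
\node[v,label=above:$u$] (u) at (0,1.1) {};
\node[v] (q) at (-1.3,1.9) {};
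\node[v] (w) at (1.3,1.9) {};
\draw (z)--(y)--(x) (y)--(u)--(q) (u)--(w);
\draw[dotted,thick] (z) to[bend left=45] (q) (q) to[bend left=45] (w) (w) to[bend left=45] (x);
\node at (-1.05,0.8) {$g$};
\begin{scope}[xshift=6.5cm]
\node[v,label=below:$z$] (z2) at (-2,0) {};
\node[v,label=below:$y$] (y2) at (0,0) {};
\node[v,label=below:$x$] (x2) at (2,0) {};
\node[v] (q2) at (-1.3,1.9) {};
\node[v] (w2) at (1.3,1.9) {};
\draw (y2)--(x2);
\draw[dashed] (z2)--(q2)--(w2)--(y2);
\draw[dotted,thick] (z2) to[bend left=45] (q2) (q2) to[bend left=45] (w2) (w2) to[bend left=45] (x2);
\end{scope}
\end{tikzpicture}\\
Figure 1: Trimming $g$ at $\{y,u\}$ through $zy$ and then removing $u$. New edges are dashed.
\end{center}

Theorem~\ref{bal} will follow from the next lemma. The number $c(f)$, which we call the {\em credit} of $f$, stands for the sum of the colours of the vertices that $f$ has already lost.

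\begin{lem}\label{main}
Let $H$ be a patch. For each inner face $f$, let $c(f)$ be a non-negative integer that does not exceed the number of outer edges of $f$. Suppose that a root of $H$ is coloured with $-1$ and $+1$, using $+1$ at most once. Then this colouring extends to a colouring $\sigma\colon V(H)\to\{-1,+1\}$ such that
\begin{enumerate}
\item no outer edge has both ends coloured $+1$, and
\item $|c(f)+\sigma(f)|\le 2$ for every inner face $f$.
\end{enumerate}
\end{lem}
\begin{proof}
The proof is by induction on the size of $H$. Suppose first that $H$ is not a disc. Colour its blocks one at a time, beginning with a block that contains the root, in an order in which each later block has at most one vertex already coloured. In a block that is a vertex or an edge, give the uncoloured vertices the colour $-1$. Every other block is a smaller patch, to which the induction hypothesis applies by Lemma~\ref{basic}(a).

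So let $H$ be a disc. By adding vertices of colour $-1$ to the root, we may assume that it consists of the ends of an outer edge $xy$. A chord splits $H$ into two smaller discs $H_1$ and $H_2$, where $H_1$ contains the edge $xy$. In that case colour $H_1$ first. The chord is an outer edge of $H_1$, so at most one of its ends receives $+1$, and we can colour $H_2$ with these ends as the root. Hence we assume that $H$ has no chord.

Suppose that $H$ is a cycle of length $s$ with inner face $f$. If $t$ vertices are coloured $+1$, then $c(f)+\sigma(f)=c(f)+2t-s$. Colouring alternately around the cycle gives an extension that satisfies Condition 1 and has $t\ge (s-2)/2$, so that $c(f)+\sigma(f)\ge-2$. Now recolour the vertices outside the root from $+1$ to $-1$, one at a time. Condition 1 is preserved and each step lowers the sum by two. At the end $t\le 1$, so the sum is at most $c(f)+2-s\le 2$. Thus Condition 2 holds at some stage. From now on $H$ is not a cycle.

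In each remaining case we construct a smaller patch and apply the induction hypothesis to it. Unchanged faces keep their credit. The remnant $f'$ of a face $f$ is given the credit for which
\[
c(f')+\sigma(f')=c(f)+\sigma(f).
\]
We have to check three things: that the new credits are in the permitted range, that faces without a remnant satisfy Condition 2, and that every outer edge of $H$ that disappears has an end coloured $-1$.

One step occurs twice, and we deal with it now. Suppose that an inner vertex $u$ of $H$ is made outer by trimming one face, and that we colour $u$ with $+1$ and remove it. Let $h$ be any other face at $u$. The edges of $h$ at $u$ are inner edges of $H$. If $h$ has length two, then $c(h)=0$ and Condition 2 holds for $h$. Otherwise the remnant of $h$ keeps all edges of $h$ that were outer in $H$ and gains a new outer edge, so its credit $c(h)+1$ is permitted.

\paragraph{A root vertex of colour $-1$ has degree at least three.} Say this vertex is $y$. Let $e=zy$ be the outer edge at $y$ other than the edge $xy$, let $g$ be the inner face at $e$, and let $yu$ be the other edge of $g$ at $y$. By Lemma~\ref{basic}(c), $u$ is an inner vertex. Colour $u$ with $+1$, trim $g$ at $\{y,u\}$ through $e$, and remove $u$, as in Figure 1. The edge $xy$ survives, and we keep the root.

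The only outer edge of $H$ that disappears is $e$, and $\sigma(y)=-1$. If $g$ has a remnant, then the remnant has credit $c(g)$, which is permitted because the new edge replaces $e$. Otherwise $g$ is the triangle $zyu$. Then $c(g)\le1$, and $c(g)+\sigma(g)=c(g)+\sigma(z)$ lies between $-1$ and $2$.

\medskip

We may now assume that every root vertex of colour $-1$ has degree two, and that $\sigma(y)=-1$. Let $f$ be the inner face at $y$, and let $z$ be the neighbour of $y$ other than $x$; it exists by Lemma~\ref{basic}(b). Note that $f$ has length at least three.

\paragraph{The credit of $f$ is positive.} Remove $y$ and take $\{x\}$, with its given colour, as the root. The remnant of $f$ has credit $c(f)-1\geq 0$. This is permitted, since two outer edges of $f$ are replaced by one. Both edges that disappear are incident with $y$.

\paragraph{The credit of $f$ is zero and $\sigma(x)=+1$.} Trim $f$ at $\{x,y\}$ through $xy$, remove $y$, and take $\{x\}$, with its given colour, as the root. If $f$ has a remnant, then the remnant has credit zero. Otherwise $f$ is a triangle and $\sigma(f)=\sigma(z)=\pm1$. Again both edges that disappear are incident with $y$.

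\medskip

It remains to consider $c(f)=0$ and $\sigma(x)=\sigma(y)=-1$. Both $x$ and $y$ then have degree two. Let $a$ be the neighbour of $x$ other than $y$. By Lemma~\ref{basic}(b) the vertices $z,y,x,a$ are distinct, and they form a path both on the outer cycle and on $f$.

\paragraph{One of $z$ and $a$ has degree at least three.} By symmetry let it be $z$. Let $u$ be the neighbour of $z$ on $f$ other than $y$. It is an inner vertex by Lemma~\ref{basic}(c). Colour $u$ and $z$ with $+1$, trim $f$ at $\{u,z,y,x\}$ through $xy$, and remove $x$, $y$ and $u$. Take $\{z\}$ as the root.

The colours of $u,z,y,x$ add up to zero. So either $f$ has a remnant with credit zero, or $a$ is the only other vertex of $f$ and $\sigma(f)=\pm1$. Every outer edge of $H$ that disappears is incident with $x$ or $y$.

\paragraph{Both $z$ and $a$ have degree two.} By Lemma~\ref{basic}(b), the path extends to a path $z'zyxaa'$ on six distinct vertices, which lies both on the outer cycle and on $f$. Colour $z$ and $a$ with $+1$, trim $f$ at $\{z,y,x,a\}$ through $xy$, and remove these four vertices. Their colours add up to zero, so the remnant of $f$ has credit zero. Take the ends $z'$ and $a'$ of the new edge as the root, and colour both with $-1$. Each of the five edges that disappear then has an end coloured $-1$.
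\end{proof}

\begin{proof}[Proof of Theorem~\ref{bal}]
Hyperedges of size at most two impose no condition, so we discard them, and we may assume that some hyperedge remains. Draw the incidence graph in the plane. A hyperedge is represented by the centre of a star, with leaves $v_1,\dots,v_k$ in cyclic order. Replace each such star by a cycle $v_1\dots v_k$ that follows it closely. This gives a plane graph in which every hyperedge is the vertex set of an inner face bounded by a cycle. Call these faces {\em special}.

Add edges between different components until the graph is connected; they lie in faces that are not special. Then, in each inner face that is not special and has boundary walk $v_1\dots v_k$, draw a new cycle $w_1\dots w_k$ and the edges $v_iw_i$. This divides the face into faces bounded by cycles. The result is a patch, and the theorem follows from Lemma~\ref{main} with an empty root and all credits zero.
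\end{proof}

The constant in Theorem~\ref{bal} is best possible even for the faces of a simple plane graph. Start with a face $abcd$. Outside it, next to the edge $ab$, add a path $pqr$ and join $p$ and $r$ to both $a$ and $b$, so that $apqr$ and $bpqr$ are faces. If $\sigma$ sums to zero on both of them, then $\sigma(a)=\sigma(b)$. After the same construction at $bc$, every colouring has a face of length four with non-zero sum.

We can now prove Conjecture~\ref{conj}.

\begin{proof}[Proof of Theorem~\ref{two}]
We may assume that the plane graph $G$ is connected and has an edge. We construct a planar hypergraph by placing hyperedges in the faces of $G$.

Consider a face with boundary walk $v_1\dots v_k$, with indices taken modulo $k$. Call $W_i=(v_{i-1},v_i,v_{i+1},v_{i+2})$ a {\em window}. The facial paths on four vertices along this face are the windows with four distinct vertices. Whenever $v_{i-1},v_i,v_{i+1}$ are distinct, call $\{v_{i-1},v_i,v_{i+1}\}$ the {\em ear at $i$}. If $W_i$ is a path, then it contains the ears at $i$ and $i+1$. We choose hyperedges according to the following four cases.

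\paragraph{The length $k$ is even.} Take the ears at $2,4,\dots,k$, as far as they exist. Every window that is a path contains one of them.

\paragraph{The length $k$ is odd and some window is not a path.} Number the walk so that $W_k$ is not a path, and take the ears at $2,4,\dots,k-1$, as far as they exist. Again every window that is a path contains one of them.

\paragraph{The length $k$ is odd, all windows are paths, and $v_i\ne v_{i+5}$ for some $i$.} Here $k\ge7$. Number the walk so that $v_{k-2}\neq v_3$. Take the ears at $2,4,\dots,k-1$, a new vertex $w$, and the triples $\{v_k,v_1,w\}$ and $\{v_{k-2},v_3,w\}$. Every window other than $W_k=(v_{k-1},v_k,v_1,v_2)$ contains one of the ears. Consider a 2-colouring in which no chosen triple is monochromatic, and suppose that all vertices of $W_k$ have the same colour. The ears at $2$ and $k-1$ force $v_3$ and $v_{k-2}$ to have the other colour. Whichever colour $w$ has, one of the two triples containing $w$ is then monochromatic. So $W_k$ is not monochromatic either.

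\paragraph{The length $k$ is odd, all windows are paths, and $v_i=v_{i+5}$ for all $i$.} Then $v_1,\dots,v_5$ are distinct and every window consists of four of them. Take the single hyperedge $\{v_1,\dots,v_5\}$.

\medskip

To see that the resulting hypergraph is planar, view each face as a convex polygon with corners $v_1,\dots,v_k$. In the third case, place $w$ inside the quadrilateral $v_{k-2}v_kv_1v_3$. The hyperedges chosen for the face then span polygons with disjoint interiors, so the incidence graph can be drawn without crossings.

Colour the hypergraph by Theorem~\ref{bal}. No triple is monochromatic, and no hyperedge of size five has four vertices of the same colour. Hence no facial path of $G$ on four vertices is monochromatic.
\end{proof}

\section{Facial paths in 3-colourings}

This section proves Theorem~\ref{three}, using the same two operations. A {\em corner} of a face bounded by a cycle is a path on three distinct vertices contained in that cycle. When a face is trimmed at $P$, each of its corners that avoids $P$ is a corner of the remnant. Likewise, when a vertex $u$ is removed, each corner of an inner face that avoids $u$ remains a corner of an inner face.

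\begin{lem}\label{corner}
Let $H$ be a patch, and let a root of $H$ be coloured arbitrarily with blue and black. Then this colouring extends to a colouring of $H$ with red, blue and black such that
\begin{enumerate}
\item no outer vertex is red, and
\item no corner of an inner face is monochromatic.
\end{enumerate}
\end{lem}
\begin{proof}
We again use induction on the size of $H$. Blocks and chords are handled as in Lemma~\ref{main}, with black in place of $-1$; Condition 1 guarantees that each vertex passed on as part of a new root is blue or black. So we may assume that $H$ is a disc without chords and that the root consists of the ends of an outer edge $xy$.

Suppose that $H$ is a cycle $yxv_1\dots v_m$. If $m=0$, there are no corners. Otherwise colour $v_1,\dots,v_m$ in this order with blue and black, each differently from its predecessor. Only $yx$ and $v_my$ can be monochromatic edges. If both are, then $m\ge2$ and we switch the colour of $v_m$, after which the monochromatic edges are the disjoint edges $yx$ and $v_{m-1}v_m$. In either case no corner is monochromatic. From now on $H$ is not a cycle.

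\paragraph{Both $x$ and $y$ have degree two.} By Lemma~\ref{basic}(b), the inner face $f$ at $xy$ contains a path $zyxa$ on four distinct vertices. Trim $f$ at $\{x,y\}$ through $xy$, and remove $x$ and $y$. Take the ends $z$ and $a$ of the new edge as the root, and colour them with blue and black so that $z$ differs from $y$ and $a$ differs from $x$. Apply the induction hypothesis. Every corner of $f$ that meets $\{x,y\}$ contains the edge $zy$ or the edge $xa$, so it is not monochromatic. All other corners of inner faces belong to the smaller patch.

\medskip

We may now assume that $y$ has degree at least three. Let $e=zy$ be the outer edge at $y$ other than the edge $xy$, and let $g$ be the inner face at $e$. Let $yu$ and $zt$ be the edges of $g$ other than $e$ at $y$ and $z$, respectively. By Lemma~\ref{basic}(c), $u$ is an inner vertex. In particular, the edge $xy$ does not lie on $g$. It survives in both of the following cases, and we keep the root.

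\paragraph{The vertex $z$ has degree at least three.} Then $t$ is also an inner vertex, by Lemma~\ref{basic}(c); possibly $t=u$. Colour $t$ and $u$ red, trim $g$ at $\{t,z,y,u\}$ through $e$, remove $t$ and $u$, and apply the induction hypothesis.

Every neighbour of $t$ or $u$ outside $\{t,u\}$ is outer in the smaller patch, and so is not red. A corner containing $t$ or $u$ also contains such a neighbour, and hence is not monochromatic. Every corner of $g$ that meets $\{t,z,y,u\}$ contains $t$ or $u$. All remaining corners of inner faces belong to the smaller patch.

\paragraph{The vertex $z$ has degree two.} Both edges at $z$ are outer and lie on $g$, while the edge $xy$ does not lie on $g$. So $z\ne x$, and $z$ is not yet coloured. Moreover, $t$ is an outer vertex different from $y$. Colour $u$ red, trim $g$ at $\{z,y,u\}$ through $e$, remove $z$ and $u$, and apply the induction hypothesis. Then colour $z$ blue or black, differently from $t$.

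No neighbour of $u$ is red, so no corner containing $u$ is monochromatic. Every other corner of $g$ that meets $\{z,y,u\}$ contains the edge $tz$, whose ends have different colours. All remaining corners of inner faces belong to the smaller patch.

\medskip

In each case, every outer vertex of $H$ either is outer in the smaller patch or has been coloured blue or black directly. So Condition 1 holds as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{three}]
Let $B$ be a block of the plane graph $G$, and let $r$ be a vertex of $B$. We claim that $B$ has a 3-colouring with no monochromatic facial path on three vertices in which $r$ is coloured differently from all its neighbours in $B$.

This is trivial if $B$ is a vertex or an edge. Otherwise all faces of $B$ are bounded by cycles, and we choose a face $f$ at $r$. If $f$ has length two, let $f_0=f$. If it is longer, draw an edge inside $f$ between the two neighbours of $r$ on $f$, and let $f_0$ be the resulting triangular face at $r$. Redraw the graph, with the same facial cycles, so that $f_0$ is the outer face, and remove $r$. We obtain a patch in which all neighbours of $r$ are outer. Every corner of a face of $B$ that avoids $r$ is a corner of an inner face of this patch. Colouring the patch by Lemma~\ref{corner} and colouring $r$ red proves the claim.

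Now order the blocks of $G$ so that each meets the union of the earlier ones in at most one vertex. Apply the claim to each block in turn, with this vertex as $r$ when it exists, and permute the three colours to agree with the colour that $r$ already has.

Consider a facial path $pvq$ of $G$. Its two edges are consecutive around $v$. If they lie in the same block, then $pvq$ is a facial path of that block and is not monochromatic. Otherwise $v$ played the role of $r$ in the later of the two blocks, so $v$ differs in colour from $p$ or from $q$.
\end{proof}

\section{Conclusion}

Our results determine when facial WORM colourings exist in all plane graphs.

\begin{cor}
Let $k,\ell\ge3$. Every plane graph has a facial $(P_k,P_\ell)$-WORM colouring if and only if $(k,\ell)\ne(3,3)$.
\end{cor}
\begin{proof}
Use Theorem~\ref{two} if $\ell\ge4$ and Theorem~\ref{three} if $k\ge4$. Plane graphs with no facial $(P_3,P_3)$-WORM colouring are given in \cite{CJV,Sto}.
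\end{proof}

Theorem~\ref{bal} controls the imbalance of a whole face, and Theorem~\ref{two} controls it on facial paths with four vertices. Our induction does not control it on longer paths, because a credit does not record where on the face it arose. We propose the following strengthening of Theorem~\ref{two}.

\begin{conj}
Every plane graph has a 2-colouring such that on every facial path the numbers of vertices of the two colours differ by at most three.
\end{conj}

\end{document}
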